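# Stochastic Maximal Matching: Achieving Optimal Query Complexity in General Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study non-adaptive stochastic maximal matching. Each edge of a known $n$-vertex graph is realized independently with probability at least $p$. An algorithm queries one batch of edges and must return, with high probability, a matching that is maximal in the *entire* realized graph. The best previous bounds are for bipartite graphs: $O(n\log^2 n/p)$ queries with no running-time guarantee, and $\widetilde O(n^{1.5}/\sqrt p)$ queries in polynomial time. We show that a one-pass greedy rule selects a sufficient batch on *every* graph, in linear time, with $O(\log n/p)$ queries *per vertex*. This is optimal up to a constant factor, even if only the total is counted.

We then let vertices fail too, each being present with its own unknown probability of at least $q$. One historical sample of the set of present vertices suffices for the optimal total of $O(n\log n/(pq))$ queries, in polynomial time. The bound degrades smoothly when the sample is biased.

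## 1 Introduction

In many matching markets, a proposed pair must be tested before it can be matched. Kidney exchanges run crossmatch tests, and labor platforms arrange interviews. Tests are expensive and slow, so a platform would like to order a small batch at once and match using the outcomes. The stochastic matching problem of Blum et al. [4] models this task.

Most work on the problem approximates the size of a maximum matching. Such a guarantee may still leave two compatible participants unmatched because nobody tested them. *Maximality* excludes this outcome, and is the basic stability requirement when participants only care about being matched. It is also an exact requirement: one overlooked edge is a failure.

The recent paper [1] studies the query cost of maximality. It obtains the optimal $O(n\log n/p)$ bound for regular bipartite graphs and weaker bounds for other bipartite graphs. This leaves three questions. Is $O(n\log n/p)$ enough without regularity? Can a near-linear number of queries be selected in polynomial time? What happens on non-bipartite graphs, such as those of pairwise kidney exchange? We settle all three.

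### 1.1 Our Contributions

**Greedy Is Optimal under Edge Failures.** A single greedy pass selects $O(\log n/p)$ queries per vertex, and these suffice on every graph (Theorem 3.1). A lower bound matches the total for $n^{-1/4}\le p\le 1/2$ (Proposition 2.4).

| Source | Graphs | Queries | Polynomial time |
|---|---|---|---|
| [1] | bipartite | $\widetilde O(n^{1.5}/\sqrt p)$ in total | yes |
| [1] | bipartite | $O(n\log^2 n/p)$ in total | not claimed |
| [1] | regular bipartite | $O(n\log n/p)$ in total | yes |
| Theorem 3.1 | all | $O(\log n/p)$ per vertex | yes |

**One Sample Suffices under Vertex Failures.** Participants may also drop out, at rates the platform does not know. Given the attendance list of one earlier round, $O(n\log n/(pq))$ queries suffice (Theorem 4.1). Full knowledge of the rates cannot improve this order for $n^{-1/4}\le pq\le1/2$.

**The Sample May Be Biased.** If the historical rates have relative error $\delta$, then $O(\delta^2n\Delta/q)$ further queries suffice, where $\Delta$ is the maximum degree (Theorem 5.1).

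### 1.2 Technical Highlights

Our single-sample approach comes from Yang, Kumar and Kroer [14], who study online fair allocation. They show that a myopic welfare-maximizing rule keeps itself away from degenerate states, which they call *self-stabilization*. They also show that a welfare optimizer responds *monotonically and stably* to its input, so one historical sample can replace the distribution. Our greedy rule has a property resembling the first, and we borrow its name. We adapt the second idea in Sections 4 and 5 and prove the version we need.

We treat each vertex as a divisible item to be shared among its neighbors. The allocation is a fractional matching, and we call a vertex's unused capacity its *slack*. We sample a set $T$ according to slack and query every edge inside $T$. It then suffices to match all vertices outside $T$.

Random failures can make this impossible when a nearly isolated set has almost no slack. Self-stabilization rules such sets out: once a set is short of slack, greedy can reduce that slack further only by putting weight on the set's boundary. Tutte's theorem and a count of small cuts then give the required matching.

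With vertex failures, we take the slacks from a strictly concave allocation program solved on the sample. A small tilt of its prices absorbs the sampling noise in every neighborhood. By monotonicity, these local estimates control the whole optimizer.

### 1.3 Relationship to Literature

**Stochastic Matching.** The closest work is [1]. For approximate maximum matching, Behnezhad, Derakhshan and Hajiaghayi [3] obtained ratio $1-\varepsilon$ with a per-vertex budget independent of $n$. Azarmehr et al. [2] made the budget polynomial in $1/p$, and Behnezhad [5] obtained the optimal dependence on $p$. These guarantees do not imply maximality. Farhadi, Gilbert and Hajiaghayi [7] study approximation under both vertex and edge failures.

**Sampling and Cuts.** Goel, Kapralov and Khanna [8] combined Hall's condition with cut counting to sample perfect matchings in regular bipartite graphs. Our rounding lemma follows their strategy, adding slack and odd components. The counting bound is due to Karger and Stein [9].

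**Proportional Allocation.** The fixed-point equation in Section 4 is a matrix-scaling equation in the sense of Sinkhorn [12], and is also the mean-field monomer–dimer equation. Splitting items in proportion to agent weights was studied by Agrawal, Zadimoghaddam and Mirrokni [6]. Lavastida et al. [10] studied learning such weights from samples.

## 2 Model and Preliminaries

**Notations.** Let $G=(V,E)$ be a simple graph with $n\ge2$ vertices, and let $N(v)$ be the neighborhood of $v$. For $A\subseteq V$, let $E(A)$ be the edges inside $A$ and $\partial A$ the edges leaving it. A vector evaluated on a set denotes the sum of its entries there. We write $x(A,B)$ for the weight between disjoint sets $A$ and $B$. Throughout,
$$\nu=2n+1,\qquad L=\lceil 64\ln\nu\rceil .$$

### 2.1 Failure Models

Vertex $v$ is *present* with probability $q_v\ge q>0$. Edge $e$ has a coin that succeeds with probability $p_e\ge p>0$. All these events are independent. An edge is *realized* if its coin succeeds and both endpoints are present.

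The algorithm knows $G$ and $p$. It chooses $H\subseteq E$, learns which edges of $H$ are realized, and outputs a matching of such edges. It *succeeds* if every realized edge of $G$ has a matched endpoint.

**Edge Failures.** In Section 3, every $q_v$ equals $1$.

**Vertex Failures with a Single Sample.** In Section 4, the $q_v$ are unknown. The algorithm receives an independent set-valued sample $V^{\mathtt h}\subseteq V$, which contains each $v$ independently with probability $q_v$.

Both algorithms choose $T\subseteq V$ and query a set $H\supseteq E(T)$. They finish with the same **completion step**. Among the realized edges of $H$, find a matching covering as many vertices outside $T$ as possible, and augment it to maximum cardinality. This takes polynomial time by weighted matching, with weights $|e\setminus T|$.

**Proposition 2.1.** *If some matching of realized edges of $H$ covers all present vertices outside $T$, the completion step succeeds.*

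*Proof.* The first matching found covers all these vertices, and augmenting keeps them covered. A realized edge with two unmatched endpoints therefore lies in $E(T)\subseteq H$. This contradicts maximum cardinality. $\square$

The proposition allows extra queries. Adding the batch of any $(1-\varepsilon)$-approximation scheme thus gives maximality and that approximation together.

### 2.2 Plans and Their Rounding

**Definition 2.2 (Resilient Plans).** A *plan* on a graph consists of edge weights $x\ge0$ and slacks $s\ge0$ with $x(\partial\{v\})+s_v=1$ for every vertex $v$. Set
$$c(A)=s(A)+x(\partial A)=|A|-2x(E(A)).$$
The plan is *resilient* if $c(A)\ge\frac23\min\{|A|,3\}$ for every vertex set $A$.

Singletons have $c=1$. A resilient plan therefore has $c(A)\ge1$ for all nonempty $A$, and $c(A)\ge2$ when $|A|\ge3$.

**Lemma 2.3 (Rounding).** *Let $(x,s)$ be a resilient plan on a graph with at most $n$ vertices. Let $\Gamma$ be a random edge set and $T$ a random vertex set. Suppose that all membership events are independent, and*
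$$\Pr(e\notin\Gamma)\le e^{-Lx_e},\qquad \Pr(v\notin T)\le e^{-Ls_v}.$$
*With probability at least $1-2\nu^{-3}$, some matching in $\Gamma$ covers every vertex outside $T$.*

The proof assigns each Tutte obstruction a weight $F$. An obstruction occurs with probability at most $e^{-LF}$, and resilience leaves only $n^{O(F)}$ obstructions of weight at most $F$.

The next bound shows what we must aim for. Its order for $q=1$ is already identified as optimal in [1]. Both statements are proved in Appendix A.

**Proposition 2.4 (Lower Bound).** *Let $n^{-1/4}\le pq\le1/2$. There is an instance with $p_e\equiv p$ and $q_v\equiv q$ on which any non-adaptive algorithm making at most $n\ln n/(1000pq)$ queries succeeds with probability $o(1)$. This holds even if it knows the distribution.*

## 3 Greedy Algorithm for Edge Failures

### 3.1 The Greedy Algorithm

> **Algorithm 1: Greedy Query Selection.**
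>
> Initialize $x\equiv0$ and $s\equiv1$.
>
> 1. For each vertex $v$, in any order, let $a_u=\min\{s_u,1/L\}$ for $u\in N(v)$. If $a(N(v))<30/p$, skip $v$. Otherwise, for each $u\in N(v)$, add the share $s_va_u/a(N(v))$ to $x_{uv}$ and subtract it from $s_u$. Then set $s_v=0$.
> 2. Independently, put each $v$ in $T$ with probability $\min\{1,Ls_v\}$ and each $e$ in $Q$ with probability $Lx_e/p$.
> 3. Query $H=Q\cup E(T)$ and run the completion step.

The shares maximize the weighted Nash welfare $\sum_u a_u\log(\text{share of }u)$ over all divisions of $s_v$. Each decision is myopic and is never revised.

### 3.2 Analysis of the Greedy Algorithm

**Theorem 3.1.** *Under edge failures, Algorithm 1 selects $H$ with $O(n+|E|)$ arithmetic operations. With probability at least $1-n^{-2}$, it succeeds and $H$ has maximum degree at most $62L/p=O(\log n/p)$.*

Any other fixed inverse-polynomial failure probability follows by enlarging the constant in $L$.

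Two facts drive the proof. First, a vertex keeps slack only when its neighbors have little, so $T$ induces a sparse graph.

**Lemma 3.2.** *Step 1 produces a plan with $x_e\le p/L$ for all $e$. If $s_v>0$ at the end, then $\sum_{u\in N(v)}\min\{1,Ls_u\}<30L/p$.*

Second, the same threshold protects every vertex set at once.

**Lemma 3.3 (Self-Stabilization).** *The plan produced by Step 1 satisfies $c(A)\ge\frac57\min\{|A|,3\}$ for every $A\subseteq V$. In particular, it is resilient.*

When $A$ has little slack, a vertex of $A$ that passes the threshold must see most of the available slack outside $A$. We can then charge the slack that $A$ loses to the weight that $\partial A$ gains. Appendix B gives the proofs.

## 4 Vertex Failures with a Single Sample

Vertex failures change the balance of supply and demand. The two sides of $K_{d,d}$, for example, typically differ by about $\sqrt d$ present vertices. The plan must reserve slack for such fluctuations, and we obtain it from a concave program.

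### 4.1 The Sample-Based Algorithm

For $r\in[0,1]^V$ and $\lambda\in(0,1]$, define a map on positive vectors by
$$\Phi_r(z)_v=\frac1{1+\lambda\sum_{u\in N(v)}r_uz_u}.$$
It reverses the coordinatewise order. It has a unique fixed point $y(r)\in[1/n,1]^V$, to which iteration converges (Lemma C.1). We call this fixed point the *price vector*.

To interpret it, let $\eta(t)=t-t\ln t$. For $r>0$, the prices are the optimal slacks in the strictly concave program
$$\max\ \sum_v r_v\eta(y_v)+\sum_{uv\in E}r_ur_v\big(\eta(x_{uv})+x_{uv}\ln\lambda\big)\quad\text{s.t.}\quad y_v+\sum_{u\in N(v)}r_ux_{uv}=1 .$$
Stationarity gives $x_{uv}=\lambda y_uy_v$. Our proofs use only the fixed-point equation.

> **Algorithm 2: Query Selection from One Sample.**
>
> Set $\lambda=p/(24L)$, and let $r$ be the indicator vector of $V^{\mathtt h}$.
>
> 1. Apply $\Phi_r$ to the all-ones vector $\lceil n\ln(2n)\rceil$ times, obtaining $\tilde y$. Set $z_v=\min\{1,8\tilde y_v\}$.
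> 2. Independently, put each $v$ in $T$ with probability $\min\{1,3z_v\}$ and each edge $uv$ in $Q$ with probability $z_uz_v$. Let $H=Q\cup E(T)$. Repeat this step until $|H|\le20\sum_{uv\in E}z_uz_v$.
> 3. Query $H$ and run the completion step.

### 4.2 Analysis of the Sample-Based Algorithm

**Theorem 4.1.** *Under vertex and edge failures, Algorithm 2 runs in expected polynomial time. With probability at least $1-n^{-2}$, it succeeds and makes $O(n\log n/(pq))$ queries.*

We compare the sample and the realization with a common reference, the prices $y=y((q_v)_{v\in V})$ of the true distribution. The algorithm never computes these. Write
$$D_v=\sum_{u\in N(v)}q_uy_u,\qquad\text{so that}\qquad \lambda y_vD_v=1-y_v. \tag{1}$$
Define the *tilted prices*
$$\pi_v^+=y_v(1+y_v/2),\qquad \pi_v^-=\frac{y_v}{1+y_v/2}.$$

#### 4.2.1 Stability and Concentration

Call the sample *$B$-good* if every $v\in V$ satisfies
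$$\pi^+(N(v)\cap V^{\mathtt h})\ge D_v-B,\qquad \pi^-(N(v)\cap V^{\mathtt h})\le D_v+B .$$

**Lemma 4.2 (Optimizer Stability).** *If the sample is $B$-good and $\lambda B\le1/4$, its price vector $\hat y=y(\mathbf 1_{V^{\mathtt h}})$ satisfies $y/4\le\hat y\le4y$.*

**Lemma 4.3 (Concentration).** *The sample is $6L$-good with probability at least $1-2ne^{-L}$.*

The error $6L$ does not grow with the degree. Tilting shifts the mean of a neighborhood sum by order $\sum_u q_uy_u^2$, which also bounds the order of its variance.

#### 4.2.2 A Plan for the Realized Graph

For the analysis, color the vertices red or blue, independently and uniformly. The present red vertices outside $T$ form the set $I$ of *items*. The present blue vertices form the set $J$ of *agents*. Each item is split among its neighboring agents in proportion to $\pi^+$.

**Lemma 4.4.** *Let $\lambda\le p/(24L)$. Fix $z$ with $y\le z\le \mathbf 1$, and draw $T$ once as in Step 2. With probability at least $1-2ne^{-L}$, the bipartite subgraph of $G$ between $I$ and $J$ has a resilient plan with $s=0$ on $I$ and $x_{uw}\le9\lambda y_uy_w$ on every edge.*

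The query probabilities dominate this plan, so Lemma 2.3 matches all of $I$. Exchanging colors gives a second matching, and the two can be merged. Appendix C gives the proofs.

## 5 Robustness to Distribution Shifts

Attendance rates may change between rounds. Suppose that the sample contains each $v$ independently with probability $q_v^{\mathtt h}$, where $|q_v^{\mathtt h}-q_v|\le\delta q_v$ for a known $\delta\in[0,1/2]$. Let $\Delta$ be the maximum degree of $G$.

**Theorem 5.1.** *Run Algorithm 2 with $\lambda=(24L/p+12\delta^2\Delta)^{-1}$. With probability at least $1-n^{-2}$, it succeeds and makes*
$$O\!\left(\frac nq\Big(\frac{\log n}{p}+\delta^2\Delta\Big)\right)$$
*queries.*

A shift of order $\sqrt{\log n/(p\Delta)}$ thus costs only a constant factor. The tilt that absorbs sampling noise also absorbs bias, through the following extension of Lemma 4.3.

**Lemma 5.2.** *The shifted sample is $(6L+3\delta^2\Delta)$-good with probability at least $1-2ne^{-L}$.*

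## 6 Conclusion

Under edge failures, maximality costs $\Theta(n\log n/p)$ non-adaptive queries throughout the range of Proposition 2.4. Greedy attains this bound on all graphs, with $O(\log n/p)$ queries at each vertex. Under vertex failures, one sample gives the optimal total.

Two questions remain. *Is a polylogarithmic per-vertex budget possible under vertex failures, for constant $p$ and $q$?* Theorem 4.1 bounds only the total. *Is the dependence on $\delta$ in Theorem 5.1 necessary?* We prove no lower bound for that term.

## A Missing Proofs in Section 2

We use three classical results.

- **Tutte [13].** A graph has a perfect matching if and only if deleting any vertex set $X$ leaves at most $|X|$ odd components.
- **Karger–Stein [9].** Suppose every cut of a weighted $m$-vertex graph has weight at least $1$. For each integer $\alpha\ge1$, at most $m^{2\alpha}$ cuts have weight at most $\alpha$.
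- **Mendelsohn–Dulmage [11].** In a bipartite graph, if one matching covers a subset of one side and another covers a subset of the other side, then a single matching covers both subsets.

### A.1 Proof of Lemma 2.3

Let $W$ be the vertex set of the graph carrying the plan.

**Obstructions.** Suppose no matching in $\Gamma$ covers $W\setminus T$. We first show the standard fact that, for some $X\subseteq W$, more than $|X|$ odd components of $\Gamma-X$ avoid $T$.

Assume otherwise. Add a clique $Z$ of $|W|$ new vertices, joined completely to $T$, and delete any set $X'$. If $Z\subseteq X'$, at most $|W|\le|X'|$ components remain. Otherwise, every component except the one containing $Z\setminus X'$ is a component of $\Gamma-(X'\cap W)$ that avoids $T$. So at most $|X'|+1$ components are odd. The total number of vertices is even, so parity improves this to $|X'|$. Tutte's theorem gives a perfect matching, whose edges in $\Gamma$ cover $W\setminus T$. This is a contradiction.

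Accordingly, an *obstruction* is a tuple of disjoint sets $(X,S,K_1,\dots,K_r)$ with $|K_i|\ge3$ and $|S|+r>|X|$. Its *pieces* are the singletons of $S$ and the sets $K_i$. Let $U$ be their union. An edge is *exposed* if it leaves a piece and its other endpoint is not in $X$. The *weight* of the obstruction is
$$F=s(U)+x(\text{exposed edges}).$$

The obstruction *occurs* if $U\cap T=\emptyset$ and $\Gamma$ contains no exposed edge. By independence, this has probability at most $e^{-LF}$. We have shown that some obstruction occurs whenever the desired matching fails to exist.

**A weight inequality.** Let $\kappa=\sum_i c(K_i)$ and $b=|X|-x(U,X)\ge0$. Summing $c$ over the pieces counts each exposed edge at most twice, so
$$|S|+\kappa\le2F+x(U,X)=2F+|X|-b .$$
We have $|S|-|X|\ge1-r$, and resilience gives $\kappa\ge2r$. Hence
$$2F\ge1+\kappa/2+b. \tag{2}$$

**Counting the sets $K_i$.** Fix an integer $f\ge1$ and consider obstructions with $F\le f$. Add a vertex $o$, joined to each $v$ with weight $s_v$. The cuts of this graph have weights $c(A)\ge1$, for nonempty $A\subseteq W$. So at most $\nu^{2\alpha}$ nonempty sets have $c(A)\le\alpha$.

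Put $\alpha_i=\lceil c(K_i)\rceil\le\frac32c(K_i)$. By (2), $\sum_i\alpha_i\le6f$. There are $2^{6f}$ sequences of positive integers with sum at most $6f$, counting the empty one. Hence there are at most $2^{6f}\nu^{12f}$ choices for $(K_1,\dots,K_r)$.

**Counting the pairs $(S,X)$.** Form a graph on $(W\times\{1,2\})\cup\{o\}$. For each edge $uv$, join $(u,1)$ to $(v,2)$ and $(u,2)$ to $(v,1)$, both with weight $x_{uv}$. Join each $(v,i)$ to $o$ with weight $s_v$.

For arbitrary $S,X\subseteq W$, the cut around $(S\times\{1\})\cup(X\times\{2\})$ has weight
$$c_2(S,X)=\sum_{v\in S}\Big(s_v+\sum_{u\notin X}x_{uv}\Big)+\sum_{v\in X}\Big(s_v+\sum_{u\notin S}x_{uv}\Big)\ \ge\ c(S\cup X).$$
Every cut of this graph therefore has weight at least $1$.

For an obstruction, the first sum is at most $2F$. The second equals
$$|X|-x(S,X)=b+x\Big(\bigcup_iK_i,\,X\Big)\le b+\kappa\le4F,$$
by (2). Thus $c_2(S,X)\le6f$. Including the empty pair, there are at most $2\nu^{12f}$ choices for $(S,X)$.

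**The union bound.** At most $2^{6f+1}\nu^{24f}\le\nu^{29f}$ obstructions have $F\le f$. By (2), $F\ge1/2$, so $F\ge\lceil F\rceil/2$. The probability that some obstruction occurs is at most
$$\sum_{f\ge1}\nu^{29f}e^{-Lf/2}\le\sum_{f\ge1}\nu^{-3f}\le2\nu^{-3}.\qquad\square$$

### A.2 Proof of Proposition 2.4

Let $k=\lceil\ln n/(pq)\rceil$. Take $\lfloor n/k\rfloor\ge n/(2k)$ disjoint cliques of size $k$, and leave the other vertices isolated. The batch is independent of the realization, so we may fix $H$, with $|H|\le nk/1000$.

At most $n/(5k)$ cliques contain more than $k^2/200$ queries. So at least $0.3n/k$ cliques contain at most that many. In each of these, at least half the vertices have $H$-degree at most $k/50$. For large $n$, two such vertices $u,v$ satisfy $uv\notin H$.

The algorithm fails if $uv$ is realized and no queried edge at $u$ or $v$ is realized. Condition on $uv$ being realized, which has probability $pq^2$. A third vertex with $j$ queried edges to $\{u,v\}$ has none of them realized with probability $1-q+q(1-p)^j\ge(1-pq)^j$, by Jensen's inequality. These events are independent across third vertices.

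Using $1-pq\ge e^{-2pq}$, this clique causes failure with probability at least
$$pq^2(1-pq)^{k/25}=\Omega\big((pq)^2n^{-0.08}\big).$$
Different cliques are independent. Their failure probabilities sum to $\Omega(n^{0.92}(pq)^3/\ln n)=\Omega(n^{0.17}/\ln n)$, which tends to infinity. $\square$

## B Missing Proofs in Section 3

### B.1 Proof of Lemma 3.2

The share given to $u$ is at most $pa_u/30$. This is at most $s_u$ and at most $p/(30L)$. Each step therefore preserves the plan conditions.

An edge receives a positive share at most once, because the allocating endpoint has zero slack afterwards. Hence $x_e\le p/L$.

If $s_v>0$ at the end, then $v$ was skipped, so $\sum_{u\in N(v)}\min\{s_u,1/L\}<30/p$ at its turn. Slacks never increase. Multiplying by $L$ proves the claim. $\square$

### B.2 Proof of Lemma 3.3

Fix $A$. If $s(A)>5$ at the end, we are done. Otherwise, consider the first state in which $s(A)\le5$. Initially $s(A)=|A|$, and a step lowers $s(A)$ by at most $2$. In that state, therefore, $s(A)\ge\min\{|A|,3\}$.

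From then on, we claim that
$$\Psi=s(A)+\tfrac75\,x(\partial A)$$
does not decrease. Skipped vertices change nothing. An allocating vertex outside $A$ moves some amount from $s(A)$ to $x(\partial A)$, which cannot lower $\Psi$.

An allocating vertex $v\in A$ gives neighbors in $A$ the fraction
$$\varphi=\frac{a(N(v)\cap A)}{a(N(v))}\le\frac{s(A)}{30}\le\frac16$$
of its slack. The change in $\Psi$ is then
$$s_v\big(-(1+\varphi)+\tfrac75(1-\varphi)\big)=\tfrac25s_v(1-6\varphi)\ge0 .$$
At the end, $c(A)\ge\frac57\Psi\ge\frac57\min\{|A|,3\}$. $\square$

### B.3 Proof of Theorem 3.1

Steps 1 and 2 inspect each vertex and edge a constant number of times. Let $\Gamma$ be the realized edges of $Q$. Then
$$\Pr(e\notin\Gamma)\le1-Lx_e\le e^{-Lx_e},\qquad \Pr(v\notin T)\le e^{-Ls_v},$$
and all these events are independent. By Lemmas 3.3 and 2.3 and Proposition 2.1, the algorithm succeeds with probability at least $1-2\nu^{-3}$.

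The expected degree of $v$ in $Q$ is at most $L/p$. If $s_v=0$, then $v\notin T$. If $s_v>0$, Lemma 3.2 bounds the expected size of $N(v)\cap T$ by $30L/p$.

So the $H$-degree of $v$ is at most a sum of independent indicators with mean at most $31L/p$. By the Chernoff bound, it exceeds $62L/p$ with probability at most $e^{-L}$. Finally, $2\nu^{-3}+ne^{-L}\le n^{-2}$. $\square$

**Finite precision.** If $L/p\ge n$, we can query every edge. Otherwise, round the shares up or down to multiples of $1/(100n^2)$, preserving their sum. Lemma 3.2 still holds. The potential $\Psi$ loses less than $0.03$ over the whole pass, and $\frac57(j-0.03)\ge\frac23j$ for $j\ge1$. The plan thus stays resilient with $O(\log n)$-bit numbers.

## C Missing Proofs in Sections 4 and 5

### C.1 Two Auxiliary Lemmas

**Lemma C.1.** *The map $\Phi_r$ has a unique positive fixed point $y(r)$. It lies in $[1/n,1]^V$, and iteration from any positive vector converges to it. Starting from the all-ones vector, $\lceil n\ln(2n)\rceil$ iterations approximate every coordinate within a factor of $2$.*

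*Proof.* Two applications of $\Phi_r$ send any positive vector into $[1/n,1]^V$, and this box is invariant. In logarithmic coordinates on the box, the gradient of $\ln\Phi_r(z)_v$ has $\ell_1$ norm $1-\Phi_r(z)_v\le1-1/n$. The map is thus a contraction in the supremum norm. The box has diameter $\ln n$, so the stated number of iterations leaves error at most $\ln n/(2n)<\ln2$. $\square$

The contraction also tolerates rounding each iterate to $O(\log n)$ bits.

**Lemma C.2.** *Let $\xi_u$ be independent Bernoulli variables with means $\rho_u$, and let $b_u\ge0$. Each of the following holds with probability at least $1-e^{-L}$:*
$$\sum_u\xi_ub_u\le\sum_u\rho_u(e^{b_u}-1)+L,\qquad \sum_u\xi_ub_u\ge\sum_u\rho_u(1-e^{-b_u})-L .$$

*Proof.* Use $\mathbb E\,e^{\pm\xi_ub_u}\le\exp(\rho_u(e^{\pm b_u}-1))$ and Markov's inequality. $\square$

We apply this lemma with the elementary bounds $1-e^{-b}\ge b/(1+b)$ for $b\ge0$, and $e^b-1\le b/(1-b/2)$ for $0\le b<2$.

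### C.2 Proof of Lemma 4.2

Let $\hat\Phi$ be the map defined by the sample. By goodness, (1) and $\lambda B\le1/4$,
$$\hat\Phi(\pi^+/4)_v\le\frac1{1+\lambda(D_v-B)/4}=\frac{4y_v}{1+(3-\lambda B)y_v}\le4\pi_v^- .$$
Likewise,
$$\hat\Phi(4\pi^-)_v\ge\frac1{1+4\lambda(D_v+B)}=\frac{y_v}{4-(3-4\lambda B)y_v}\ge\frac{y_v/4}{1-y_v/2}\ge\frac{\pi_v^+}4 .$$
Since $\hat\Phi$ reverses order, it maps the nonempty box $[\pi^+/4,\,4\pi^-]$ into itself. By Lemma C.1, its fixed point lies in this box. The box is contained in $[y/4,4y]$. $\square$

### C.3 Proof of Lemmas 4.3 and 5.2

Lemma 4.3 is the case $\delta=0$ of Lemma 5.2. Fix $v$, and let $\xi_u$ indicate $u\in V^{\mathtt h}$.

For the lower bound, take $b_u=\pi_u^+/6$. Since $\pi_u^+/6\le y_u/4$ and $y_u\le1$,
$$6(1-e^{-b_u})\ge\frac{y_u(1+y_u/2)}{1+y_u/4}\ge y_u+\frac{y_u^2}6 .$$
For $\delta\le1/2$,
$$(1-\delta)\Big(y_u+\frac{y_u^2}6\Big)\ge y_u-\delta y_u+\frac{y_u^2}{12}\ge y_u-3\delta^2 .$$
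Using $q_u^{\mathtt h}\ge(1-\delta)q_u$, Lemma C.2 gives
$$\pi^+(N(v)\cap V^{\mathtt h})\ge D_v-3\delta^2\Delta-6L .$$

For the upper bound, take $b_u=\pi_u^-/2$. Then
$$2(e^{b_u}-1)\le\frac{y_u}{1+y_u/4}\le y_u-\frac{y_u^2}5,\qquad (1+\delta)\Big(y_u-\frac{y_u^2}5\Big)\le y_u+\frac54\delta^2 .$$
Using $q_u^{\mathtt h}\le(1+\delta)q_u$, Lemma C.2 gives
$$\pi^-(N(v)\cap V^{\mathtt h})\le D_v+\tfrac54\delta^2\Delta+2L .$$
A union bound over the $2n$ inequalities completes the proof. $\square$

### C.4 Proof of Lemma 4.4

**Neighborhood estimates.** Each vertex $w$ lies in $J$ independently with probability $q_w/2$. Also,
$$3(1-e^{-\pi_w^+/3})\ge\frac{\pi_w^+}{1+\pi_w^+/3}\ge y_w,$$
because $(1+y_w/2)(1-y_w/3)\ge1$.

Only vertices with $y_u<1/3$ can lie in $I$. They do so independently, with probability at most $(q_u/2)(1-3y_u)$. For these vertices, put $b_u=y_u/(1-2y_u)<1$. Then
$$e^{b_u}-1\le\frac{b_u}{1-b_u}=\frac{y_u}{1-3y_u}.$$

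By Lemma C.2 and a union bound, with probability at least $1-2ne^{-L}$ every $v\in V$ satisfies
$$Z_v:=\pi^+(N(v)\cap J)\ge\frac{D_v}2-3L,\qquad b(N(v)\cap I)\le\frac{D_v}2+L. \tag{3}$$
This step needs no independence between $I$ and $J$. Assume (3) from now on.

**The plan.** For $u\in I$, equations (1) and (3) and $\lambda L\le1/24$ give
$$Z_u\ge\frac{1-y_u-6\lambda Ly_u}{2\lambda y_u}\ge\frac1{2\lambda b_u}>0 .$$
For $w\in N(u)\cap J$, set $x_{uw}=\pi_w^+/Z_u$. Each item then has load exactly $1$. Since $\pi_w^+\le\frac32y_w$ and $b_u\le3y_u$,
$$x_{uw}\le2\lambda\pi_w^+b_u\le9\lambda y_uy_w .$$

The load of an agent $w$ is at most
$$2\lambda\pi_w^+\Big(\frac{D_w}2+L\Big)=\Big(1+\frac{y_w}2\Big)(1-y_w+2\lambda Ly_w)\le\Big(1+\frac{y_w}2\Big)\Big(1-\frac{3y_w}4\Big)\le1-\frac{y_w}4 .$$
We therefore have a plan with $s=0$ on $I$ and $s_w\ge y_w/4$ on $J$.

**Resilience.** Let $A\subseteq I\cup J$ have $c(A)<2$. Then $y(A\cap J)\le4s(A)<8$. Each item in $A$ sends weight at most $9\lambda\cdot\frac13\cdot8=24\lambda\le\frac16$ into $A$. Hence $x(E(A))\le|A|/6$, and $c(A)\ge\frac23|A|$. $\square$

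### C.5 Proof of Theorems 4.1 and 5.1

Theorem 4.1 is the case $\delta=0$ of Theorem 5.1. Let $B=6L+3\delta^2\Delta$. The choice of $\lambda$ gives $\lambda B\le1/4$ and $\lambda\le p/(24L)$.

By Lemma 5.2, the sample is $B$-good except with probability $2ne^{-L}$. Fix such a sample. Lemmas 4.2 and C.1 give $y\le z\le64y$.

**Queries.** By (1),
$$\sum_{uv\in E}y_uy_v\le\frac1{2q}\sum_vy_vD_v\le\frac n{2\lambda q}.$$
The accepted batch therefore has size $O(n/(\lambda q))$, as claimed.

For any sample, one draw in Step 2 has expected size at most $10\sum_{uv\in E}z_uz_v$. It is accepted with probability at least $1/2$, by Markov's inequality. So the expected running time is polynomial, and conditioning on acceptance at most doubles any failure probability. It remains to analyze a single unconditioned draw.

**Success.** Condition on $T$, the colors and the present vertices, and suppose the plan of Lemma 4.4 exists. Let $\Gamma$ be the realized edges of $Q$ between $I$ and $J$. Each edge $uw$ of $G$ between these sets lies in $\Gamma$ independently, with probability at least
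$$pz_uz_w\ge24\lambda Ly_uy_w\ge Lx_{uw}.$$

Apply Lemma 2.3 with the deterministic set $J$ in the role of $T$. This is allowed because $s=0$ on $I$. Except with probability $2\nu^{-3}$, a matching in $\Gamma$ covers $I$.

The same argument with the colors exchanged covers the present blue vertices outside $T$. Both matchings lie in the bipartite graph of realized queried edges between red and blue vertices. By the Mendelsohn–Dulmage theorem, one matching covers all present vertices outside $T$. Proposition 2.1 now gives success.

The total failure probability is at most
$$2ne^{-L}+2\cdot2\big(2ne^{-L}+2\nu^{-3}\big)=10ne^{-L}+8\nu^{-3}\le n^{-2}.\qquad\square$$
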